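# The exact dimension threshold for inference in censored longitudinal quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Fygenson (2009) gave a χ² test for a block of coefficients in censored quantile regression with longitudinal data. They assumed identically distributed errors, exchangeable dependence, boundedly many visits and a fixed number $p$ of covariates. We construct a test that needs none of these four restrictions and has the same local power in their setting. With $N$ subjects, sub-Gaussian covariates and error densities of Hölder smoothness $s\ge1$, it is valid whenever
$$p=o\big(N^{s/(s+1)}\log N\big).$$
No sparsity is assumed. We prove that this condition, including the logarithm, is necessary for $\sqrt N$ asymptotic normality of any estimator.

## 1. Previous results and what is new

Subjects $i=1,\dots,N$ are independent but need not be identically distributed. Subject $i$ has $n_i$ visits, with fixed or random covariates $W_i=(w_{ij})_{j\le n_i}$, $w_{ij}\in\mathbb R^p$, and responses
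$$y_{ij}=\max(0,\;w_{ij}^\top\theta_0+u_{ij}),\qquad P(u_{ij}\le0\mid W_i)=\tau. \tag{1}$$
Let $\beta_0=B\theta_0$ be the last $q$ coordinates of $\theta_0$. We test $\beta_0=0$.

**Fixed dimension.** Wang and Fygenson [1, Theorems 2.1 and 2.2] prove asymptotic normality of Powell's estimator [2], and central and noncentral χ² limits for a rank score test. They note that their statistic loses its χ² limit under heteroscedasticity and leave that case open. For uncensored data, heteroscedasticity and general clustering are treated in [3, 4], and arbitrarily large clusters in [5].

**Growing dimension.** The best sufficient conditions I know for $\sqrt N$ normality without sparsity are below, with $N$ the number of independent observations. None of these results covers the censored model.

| Setting | Condition |
|---|---|
| Quantile regression, He and Shao [6] | $p\ll N^{1/3}$, up to logarithms |
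| Smoothed quantile regression, sub-Gaussian design, He, Pan, Tan and Zhou [7] | $p\ll N^{3/8}$ |
| Jackknifed smooth Z-estimators (quantile scores excluded), Lin et al. [8] | $p\ll N^{2/3}$, up to a factor $N^\epsilon$ |
| Jackknifed quantile regression with $p$ individual intercepts, Chiang and Wu [9] | $p\ll N^{s/(s+1)}$ for $1<s\le2$ and $s=3$ |

Chiang and Wu also report concurrent work of Arellano, Higgins and Weidner that reaches $N^{3/4}$ in the same panel model. Methods for $p>N$, such as Bradic and Guo's for censored regression [10], require sparsity.

**New results.** Put
$$p_N^*=N^{s/(s+1)}\log N .$$

1. Theorem 1 gives asymptotic normality and the χ² limits of [1] for a new estimator and test. It allows unmodelled heteroscedasticity, arbitrary within-subject dependence and unbounded $n_i$. For sub-Gaussian designs it allows $p=o(p_N^*)$. With Lipschitz densities this improves $N^{3/8}$ to $\sqrt N\log N$. With smooth enough densities it reaches $N^{1-\epsilon}$ for any $\epsilon>0$.
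2. Theorem 2 shows that no procedure does better, even with Gaussian covariates, one visit per subject and no censoring. I know of no earlier lower bound of this kind for quantile regression.

**Borrowed ideas.** Estimating polynomials without bias from independent subsamples is standard in smooth functional estimation [11, 12]. The exponent $s/(s+1)$ appears there for functionals of smoothness $s+1$. Higher-order orthogonality [13] is related. Gaining a logarithm through polynomials of logarithmic degree, and proving lower bounds with mixtures, follow [14, 15]. Selecting visits with a pilot fit follows [16], and the Hessian estimate is of Powell's type.

## 2. Assumptions and theorems

Fix $\tau\in(0,1)$, $q\ge1$, $s\ge1$ and $M\ge1$. Everything else may depend on $N$. Choose nonrandom weights $a_{ij}\ge0$ with $\sum_ja_{ij}\le1$. The choice $1/\max_i n_i$ pools all visits as in [1], and $1/n_i$ weights subjects equally. Write
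$$\bar E g=\frac1N\sum_{i,j}a_{ij}\,E g_{ij}.$$
We drop the subscripts $ij$ inside such averages. Throughout, $v$ denotes an arbitrary unit vector.

**(C1)** Given $W_i$, the error $u_{ij}$ has a density $f_{ij}\ge1/M$ on $[-1/M,1/M]$. Its derivatives of orders $0,\dots,\lceil s\rceil-1$ are bounded there by $M$. The last of them is Hölder with exponent $s+1-\lceil s\rceil$ and constant $M$.

Thus $s=1$ means Lipschitz. The density may depend on $(i,j,W_i)$ in any way.

**(C2)** $\|\theta_0\|\le M$, $\ \bar E|v^\top w|^3\le M$, and $\bar E[(v^\top w)^2\,1\{w^\top\theta_0\ge1/M\}]\ge1/M$.

**(C3)** $\bar E\,1\{0<w^\top\theta_0\le t_N\}\to0$ whenever $t_N\to0$.

**(C4)** $K=K_N$ satisfies $1\le K^2\le2p\log N$ and, for all $i,j$,
$$E\big[e^{(v^\top w_{ij})^2/K^2}\,1\{\|w_{ij}\|^2\le p\log N\}\big]\le2 .$$

Condition (C4) only defines $K$. It always holds with $K^2=2p\log N$, and it holds with constant $K$ for sub-Gaussian covariates.

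Put $\psi_{ij}=\tau-1\{u_{ij}\le0\}$, $\ \omega^\circ_{ij}=1\{w_{ij}^\top\theta_0>0\}$, and
$$J_0=\bar E[\omega^\circ f(0)ww^\top],\qquad \zeta_i=J_0^{-1}\sum_ja_{ij}\omega^\circ_{ij}w_{ij}\psi_{ij},\qquad \Sigma=\frac1N\sum_i\operatorname{Var}(B\zeta_i).$$
By (C1) and (C2), $J_0\succeq M^{-2}I$.

**(C5)** $\Sigma\succeq M^{-1}I$.

A sequence of models (1) is *admissible* if (C1)–(C5) hold for all large $N$.

**Theorem 1.** Suppose $K^2p=o(p_N^*)$. Let $\hat\theta$ and $\hat\Sigma$ be defined as in Section 3, and put $\hat\beta=B\hat\theta$ and $T=N\hat\beta^\top\hat\Sigma^{-1}\hat\beta$. Along every admissible sequence the following hold.

1. For any nonrandom unit vectors $v=v_N$,
$$\sqrt N\,v^\top(\hat\theta-\theta_0)=N^{-1/2}\sum_iv^\top\zeta_i+o_P(1).$$
2. $\Sigma^{-1/2}\sqrt N(\hat\beta-\beta_0)\Rightarrow \mathcal N(0,I_q)$, and $\hat\Sigma-\Sigma\to_P0$.
3. If $\beta_0=0$, then $T\Rightarrow\chi^2_q$. If $N\beta_0^\top\Sigma^{-1}\beta_0\to\lambda<\infty$, then $T\Rightarrow\chi_q^2(\lambda)$. If $\sqrt N\|\beta_0\|\to\infty$, then $T\to_P\infty$.

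**The setting of [1] is a special case.** Take $s=1$, pooled weights and $K^2=2p\log N$ with $p$ fixed. Suppose, as [1] tacitly does, that their matrices $D_3$ and $V_n$ stay away from singularity. Then their A4 gives (C1), A2 and A5 give (C3), and A1–A3 with A5 give (C2). With $n=\sum_i n_i$, block inversion gives
$$\Sigma=(N/n)f(0)^{-2}D_3^{-1}V_nD_3^{-1}+o(1),$$
so (C5) holds. For $\beta_0=n^{-1/2}b$ our noncentrality is $f(0)^2b^\top D_3V_n^{-1}D_3b+o(1)$, the same as theirs.

**Theorem 2.** Let $q=1$, $K=3$ and $M\ge M_0(\tau,s)$. Suppose that $\Lambda_N=\min(p/p_N^*,\log N)$ is bounded away from zero. There are constants $c_0(s)>0$ and $C$ with the following property. Let
$$0<b_N\le c_0\min\big(\Lambda_N^{1/2},\Lambda_N^{(s+1)/2}\big),$$
and let $\Psi_N$ be any sequence of possibly randomized tests. Then there are admissible sequences $P_N^0$ with $\beta_0=0$ and $P_N^1$ with $\sqrt N\beta_0\sim b_N$ such that
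$$E_N^1\Psi_N-E_N^0\Psi_N\le Cb_N^2/\Lambda_N+o(1). \tag{2}$$
In both sequences $n_i=a_{i1}=1$ and $w=(1,x^\top,z)^\top$, with $x$ standard Gaussian and $z$ a random sign. In both, $\Sigma$ tends to a constant $\sigma_\tau^2>0$ that depends only on $\tau$. The bound holds even if the tests see the uncensored responses.

**Corollary 3.** Take $q,K,M$ as in Theorem 2, and $p\ge2$.

(a) An estimator satisfying $\Sigma^{-1/2}\sqrt N(\hat\beta-\beta_0)\Rightarrow\mathcal N(0,1)$ along all admissible sequences exists **if and only if** $p=o(p_N^*)$.

(b) Suppose $p/p_N^*\to\infty$. Then every test of asymptotic level $\alpha$ has asymptotic power at most $\alpha$ along some admissible sequence with $\sqrt N\beta_0\to\infty$. No estimator is $\sqrt N$-consistent along all admissible sequences.

**Scope.** The procedure is an asymptotic construction and is not tuned for small samples. It uses $s$, $K$ and $M$, and, like [1], a global minimizer of Powell's objective. Sharpness is claimed for constant $K$. Condition (C2) excludes the individual-intercept design of [9].

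## 3. The procedure

Set $\kappa=1/(2s+2)$ and
$$\eta=\max\Big\{\Big(\frac{K^2p}{p_N^*}\Big)^{1/4},\frac1{\log N}\Big\},\qquad R=\frac K\eta\sqrt{\frac{p\log N}N},$$
$$L=2\Big\lceil\frac{\kappa\log N}{12}\Big\rceil,\qquad d=\frac p{\sqrt\eta},\qquad \pi=\frac\eta L .$$
Note that $\eta\to0$. Also put $\ell=2\lceil s\rceil+2$ and $k_0=\lceil3/\kappa\rceil$. We always take $N$ large.

**Polynomials.** Let $g$ be a bounded measurable function on $[-1,1]$ and let $D$ be even. The de la Vallée Poussin mean $V_Dg$ is the average of the partial sums of degrees $D/2,\dots,D-1$ of the Chebyshev series of $g$. For a polynomial $P(t)=\sum_{k<D}c_kt^k$, define
$$P[t_1,\dots,t_D]=\sum_{k<D}c_k\,t_1\cdots t_k,\qquad \|P\|_c=\sum_k|c_k| .$$

**Tree and folds.** Take a tree whose root has $L$ children. Each node at depth $1,\dots,k_0$ has $\ell$ children, and the nodes at depth $k_0+1$ are leaves. Assign the subjects independently, and independently of the data, to:

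- a pilot fold $S_0$, with probability $\eta$;
- a Hessian fold $S_1$, with probability $\pi$;
- one fold for each non-root, non-leaf node, with probability $\pi$ each;
- the root fold, with the remaining probability $1-O(\eta)$.

There are $O(\log N)$ folds. For a fold $S$ with probability $\pi_S$, write
$$\mathbb P_Sg=(N\pi_S)^{-1}\sum_{i\in S}\sum_ja_{ij}g_{ij}.$$

**Pilot.** Let $\rho_\tau(u)=u(\tau-1\{u<0\})$. Let $\tilde\theta$ minimize $\mathbb P_{S_0}\rho_\tau(y-(w^\top\theta)^+)$ over $\|\theta\|\le M$. Define
$$\omega_{ij}=1\{w_{ij}^\top\tilde\theta>R,\ \|w_{ij}\|^2\le d\},\qquad g_{ij}(t)=\tau-1\{y_{ij}\le w_{ij}^\top\tilde\theta+Rt\},$$
$$\hat J=\frac1{2R}\,\mathbb P_{S_1}\big[\omega\,ww^\top1\{|y-w^\top\tilde\theta|\le R\}\big],\qquad A=\hat J^{-1}.$$
The inverse of a singular matrix is taken to be zero.

**Recursion.** Each leaf outputs $0\in\mathbb R^p$. A node with fold $S$ whose children output $\delta_1,\dots,\delta_D$ outputs
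$$\delta=\delta_1+A\,\mathbb P_S\Big[\omega\,w\,(V_Dg)\big[w^\top\delta_1/R,\dots,w^\top\delta_D/R\big]\Big]. \tag{3}$$
Finally, set
$$\hat\theta=\tilde\theta+\delta_{\rm root},\qquad \hat\zeta_i=A\sum_ja_{ij}\omega_{ij}w_{ij}g_{ij}(0),\qquad \hat\Sigma=\frac1N\sum_{i\in\rm root}B\hat\zeta_i\hat\zeta_i^\top B^\top .$$

Formula (3) is a Newton step in which the quantile score is replaced by a polynomial, and each power is replaced by a product of independent estimates. The means of the outputs therefore follow a noise-free iteration. This removes the bias of order $p/N$ that a plug-in estimate would create.

## 4. Proof of Theorem 1

Constants $c,C$ depend only on $\tau,q,s,M$. Put
$$\Delta=\theta_0-\tilde\theta,\qquad e=w^\top\Delta,\qquad r=\eta^{-3/4}\sqrt{p/N},\qquad \sigma^2=\eta^{-3/2}(\log N)/N .$$
Since $K^2p\le\eta^4p_N^*$ and $18^L\le324N^{0.49\kappa}$, the definitions give
$$N^{-1/2}\le R\le\eta N^{-\kappa}\log N,\qquad 18^LR\le N^{-\kappa/2},\qquad (R/L)^{s+1}=o(N^{-1/2}), \tag{4}$$
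$$\frac{R^2}{K^2r^2}=\frac{\log N}{\sqrt\eta},\qquad d\sigma^2\le R^2,\qquad \frac1{N\pi}=o(\sigma^2),\qquad R^{s+1}=o(r). \tag{5}$$
For the last relation, note that $R^{s+1}/r=\eta^{-1/4}KR^s\sqrt{\log N}$ and $K^4\le2K^2p\log N\le2N^{2s\kappa}\log^2N$.

Write $E_Sg=(N\pi_S)^{-1}\sum_{i\in S}\sum_ja_{ij}Eg_{ij}$. In $\bar E$, in $E_S$, and in expectations over a single subject, we treat $\tilde\theta$, $A$ and the children's outputs as constants. Let $F$ be the conditional distribution function of $u_{ij}$ given $W_i$.

### 4.1 Preliminaries

**Lemma 1.** Let $D\ge\ell$ be even. The operator $V_D$ fixes polynomials of degree at most $D/2$, and $\|V_Dg\|_c\le3^{D+1}\|g\|_\infty$. If $g^{(\lceil s\rceil)}$ is Hölder with exponent $s+1-\lceil s\rceil$ and constant $C_g$, then
$$\|V_Dg-g\|_\infty\le C\,C_gD^{-(s+1)}.$$

*Proof.* The first claim follows from the definition. The operator $V_D$ is twice one Fejér mean minus another, so $\|V_Dg\|_\infty\le3\|g\|_\infty$. The Chebyshev coefficients of $V_Dg$ are therefore at most $6\|g\|_\infty$ in absolute value. The recurrence $T_{k+1}=2tT_k-T_{k-1}$ gives $\|T_k\|_c\le3^k$. Summing over $k<D$ proves the second claim.

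By Jackson's theorem, some polynomial $P$ of degree at most $D/2$ satisfies $\|g-P\|_\infty\le C\,C_gD^{-(s+1)}$. Finally, $\|V_Dg-g\|_\infty\le4\|g-P\|_\infty$. ∎

**Lemma 2.** $\|\Delta\|=O_P(\sqrt{p/(N\eta)})$. Hence $P(\|\Delta\|\le r)\to1$.

*Proof.* Put $t_0=w^\top\theta_0$ and $m(t)=\rho_\tau(y-t^+)-\rho_\tau(y-t_0^+)$. Then
$$E[m(t)\mid W_i]=\int_{t_0^+}^{t^+}\{F(x-t_0)-\tau\}\,dx\ge0 .$$
If $t_0\ge1/M$, then by (C1) this is at least $(2M)^{-1}\min(|t-t_0|,1/M)^2$.

Let $\theta-\theta_0=bv$ with $0\le b\le2M$. By (C2),
$$\bar E\big[(v^\top w)^2\,1\{t_0\ge1/M,\ |v^\top w|\le2M^2\}\big]\ge1/(2M).$$
On the event in this display, $\min(b|v^\top w|,1/M)\ge b|v^\top w|/(4M^4)$. Therefore $\bar Em(w^\top\theta)\ge c\|\theta-\theta_0\|^2$.

Next we bound the fluctuations, regarding the fold labels as random. Symmetrize over subjects, using random signs $\epsilon_i$. By Jensen's inequality we may replace each sum $\sum_ja_{ij}(\cdot)$ by its term at an independent random visit $j(i)$. Here $j(i)=j$ with probability $a_{ij}$, and the term is zero with the remaining probability. Since $m$ is 1-Lipschitz and $m(t_0)=0$, the contraction principle [17, Theorem 4.12] gives
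$$E\sup_{\|\theta-\theta_0\|\le b}\big|(\mathbb P_{S_0}-\bar E)m(w^\top\theta)\big|\le\frac{Cb}{N\eta}E\Big\|\sum_{i\in S_0}\epsilon_iw_{i,j(i)}\Big\|\le Cb\sqrt{\frac p{N\eta}} .$$
The last step uses $\bar E\|w\|^2\le Mp$.

Because $\mathbb P_{S_0}m(w^\top\tilde\theta)\le0$, Markov's inequality gives $P(b/2<\|\Delta\|\le b)\le Cb^{-1}\sqrt{p/(N\eta)}$. Summing over dyadic $b$ finishes the proof. ∎

Let $\mathcal F$ be generated by all fold labels and the data in $S_0\cup S_1$.

**Lemma 3.** There is an event $\mathcal G\in\mathcal F$ with $P(\mathcal G)\to1$ on which $\|\Delta\|\le r$,
$$\bar E|\omega-\omega^\circ|=o(1),\qquad\|A-J_0^{-1}\|=o(1), \tag{6}$$
and every node fold $S$ satisfies
$$E_S1\le2,\qquad E_S[\omega ww^\top]\preceq CI,\qquad\|I-AJ_S\|\le C\sqrt{R\log N}. \tag{7}$$
Here $J_S=E_S[\omega f(0)ww^\top]$, and the $o(1)$ bounds are nonrandom.

*Proof.* We use the following consequence of the matrix Bernstein inequality [18, Theorem 1.4]. Let $X_i$ be independent matrices of dimension at most $N$, with $0\preceq X_i\preceq\Gamma I$, $\|\sum_i EX_i\|\le C$ and $\Gamma\log N\le1$. Then with probability at least $1-2/N$,
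$$\Big\|\sum_i(X_i-EX_i)\Big\|\le C'\sqrt{\Gamma\log N}. \tag{8}$$

Suppose $\|\Delta\|\le r$. By (C4) and (5),
$$P(\|w\|^2\le d,\ |e|>R)\le2N^{-1/\sqrt\eta}. \tag{9}$$
If $\|w\|^2\le d$ and $|e|\le R$, then $\omega=\omega^\circ$ unless $0<w^\top\theta_0\le2R$. Also, $\bar E1\{\|w\|^2>d\}\le M\sqrt\eta$. With (C3), this proves the first part of (6). Hölder's inequality and (C2) then give $\|\bar E[\omega f(0)ww^\top]-J_0\|=o(1)$.

Define
$$G^{(i)}=\sum_ja_{ij}E[w_{ij}w_{ij}^\top1\{\|w_{ij}\|^2\le d\}],\qquad J^{(i)}=\sum_ja_{ij}E[\omega_{ij}f_{ij}(0)w_{ij}w_{ij}^\top].$$
Then $0\preceq J^{(i)}\preceq MG^{(i)}\preceq MdI$ and $N^{-1}\sum_iG^{(i)}\preceq MI$. The matrices $G^{(i)}$ are nonrandom, so (8) gives $\|N^{-1}\sum_{i\in S_0}G^{(i)}\|=o(1)$ with probability tending to one. Hence
$$J:=\frac1{N(1-\eta)}\sum_{i\notin S_0}J^{(i)}\quad\text{satisfies}\quad\|J-J_0\|=o(1).$$

Now condition on $S_0$ and its data. Each other subject falls in fold $S$ independently with probability $\pi_S/(1-\eta)$. Apply (8) to $1\{i\in S\}/(N\pi_S)$ multiplied in turn by $1$, $G^{(i)}$ and $J^{(i)}$. By (5) we may take $\Gamma=MR^2$. A union bound over the folds gives the first two parts of (7), together with $\|J_S-J\|\le CR\sqrt{\log N}$.

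When $\omega=1$, the event $|y-w^\top\tilde\theta|\le R$ equals the event $|u+e|\le R$. If $|e|\le R$, its probability given $W_i$ is $2R\{f(0)+O(R)\}$. By (9), the conditional mean of $\hat J$ is therefore within $CR$ of $J$. The summands of $\hat J$ have norm at most $d/(2RN\pi)\le R$, so (8) gives $\|\hat J-J\|\le C\sqrt{R\log N}$.

The remaining claims follow from $J_0\succeq M^{-2}I$ and $I-AJ_S=A(\hat J-J_S)$. ∎

### 4.2 One step of the recursion

In this subsection we condition on $\mathcal F$ and work on $\mathcal G$. The children of a node use disjoint folds. Their outputs are therefore independent of one another and of the node's own data. By (7) and the Cauchy–Schwarz inequality, every scalar function $\phi$ satisfies
$$\|E_S[\omega w\phi]\|^2\le C\,E_S[\omega\phi^2]. \tag{10}$$

**Lemma 4.** Consider a node with $D\in\{\ell,L\}$ children. Suppose that $\|E\delta_l-\Delta\|\le b\le r$ and $\operatorname{Cov}\delta_l\preceq\sigma^2I$ for all $l$. Then its output satisfies
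$$\|E\delta-\Delta\|\le N^{-\kappa/3}b+C(R/D)^{s+1}, \tag{11}$$
$$\operatorname{Cov}\big(\delta-A\,\mathbb P_S[\omega w\psi]\big)\preceq N^{-1-\kappa/3}I, \tag{12}$$
and $\operatorname{Cov}\delta\preceq\sigma^2I$.

*Proof.* Put
$$t_l=w^\top\delta_l/R,\qquad m_l=w^\top E\delta_l/R,\qquad Z=\max(1,|e|/R,|m_1|,\dots,|m_D|).$$
Write $\mathbf t=(t_1,\dots,t_D)$ and $\mathbf m=(m_1,\dots,m_D)$.

*Step 1: visits with $Z>1$ are negligible.* The vectors $\Delta$ and $E\delta_l$ have norm at most $2r$. Put $\nu=(\log N)/(4\sqrt\eta)$. By (C4) and (5),
$$E[\omega e^{\nu Z^2}1\{Z>1\}]\le2(L+1).$$
Since $L=o(\nu)$, we have $Z^{4L}\le e^{\nu Z^2/2}\le e^{-\nu/2}e^{\nu Z^2}$. Thus
$$E[\omega Z^{4L}1\{Z>1\}]\le2(L+1)N^{-1/(8\sqrt\eta)}, \tag{13}$$
which is eventually smaller than every fixed negative power of $N$.

Now fix $w$ with $\omega=1$ and average over the children. We have $Et_l^2\le m_l^2+d\sigma^2/R^2\le2Z^2$. For any polynomial $P$ of degree below $D$ that does not depend on the children, independence and Minkowski's inequality give
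$$EP[\mathbf t]=P[\mathbf m],\qquad \max\big\{E(P[\mathbf t])^2,\ E(\partial_lP[\mathbf t])^2\big\}\le\|P\|_c^2(2Z^2)^D. \tag{14}$$
After (14) is applied, every integrand below is at most $N^C\omega Z^{4L}$. By (13), the contribution of $\{Z>1\}$ is therefore absorbed in the stated bounds. We omit it from now on.

*Step 2: the mean score.* If $\omega=1$ and $|t|\le1$, then $w^\top\tilde\theta+Rt>0$. Censoring therefore does not affect $g$, and $g(t)=\tau-1\{u\le Rt-e\}$. Its mean given $W_i$ is $\bar g(t)=\tau-F(Rt-e)$. Since $V_D$ is an integral operator, the mean of $V_Dg$ is $V_D\bar g$. Define the polynomial
$$Q(t)=V_D\bar g(t)-f(0)(e-Rt).$$
Always $\|Q\|_c\le C3^DZ$.

On $\{Z=1\}$ we have $|Rt-e|\le2R$, so $|\bar g(t)-f(0)(e-Rt)|\le CR^2$. In addition, $\bar g(e/R)=0$, and $\bar g^{(\lceil s\rceil)}$ has Hölder constant at most $MR^{s+1}$. Lemma 1 gives
$$\|Q\|_c\le C3^DR^2,\qquad|Q(e/R)|\le C(R/D)^{s+1}\qquad\text{on }\{Z=1\}. \tag{15}$$
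Averaging (3) over the node's own data yields
$$E[\delta\mid\delta_1,\dots,\delta_D]-\Delta=(I-AJ_S)(\delta_1-\Delta)+A\,E_S\big[\omega wQ[\mathbf t]\big]. \tag{16}$$

*Step 3: bias.* By (14), averaging (16) over the children replaces $\mathbf t$ by $\mathbf m$. On $\{Z=1\}$, all the $m_l$ and $e/R$ lie in $[-1,1]$. Telescoping each product and using (15) gives
$$|Q[\mathbf m]|\le C(R/D)^{s+1}+C3^DR\sum_l|w^\top(E\delta_l-\Delta)| .$$
By (7) and (10),
$$\|E\delta-\Delta\|\le C\big(\sqrt{R\log N}+D3^DR\big)b+C(R/D)^{s+1}.$$
Now (4) gives (11).

*Step 4: variance from the node's own data.* Let $X=v^\top(\delta-A\mathbb P_S[\omega w\psi])$. Since $V_D$ fixes constants, $(V_Dg)[\mathbf t]-\psi=(V_D(g-\psi))[\mathbf t]$. The function $g-\psi$ is bounded by one. When $\omega=Z=1$, it vanishes identically unless $|u|\le2R$, an event of conditional probability at most $4MR$.

Use independence across subjects, Jensen's inequality within subjects, Lemma 1 and (14). They give
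$$E\operatorname{Var}(X\mid\delta_1,\dots,\delta_D)\le\frac{E_S\big[\omega(v^\top Aw)^2\|V_D(g-\psi)\|_c^2(2Z^2)^D\big]}{N\pi_S}\le\frac{C\,18^DR}{N\pi}. \tag{17}$$

*Step 5: variance from the children.* Put $H=E_S[\omega(v^\top Aw)Q[\mathbf t]]$. This is affine in each $\delta_l$, with gradient
$$\nabla_lH=R^{-1}E_S\big[\omega w\,(v^\top Aw)\,\partial_lQ[\mathbf t]\big].$$
By (10), (14) and (15), $E\|\nabla_lH\|^2\le C18^DR^2$. The Efron–Stein inequality gives
$$\operatorname{Var}H\le\sum_lE\operatorname{Var}\big(H\mid(\delta_k)_{k\ne l}\big)\le\sigma^2\sum_lE\|\nabla_lH\|^2\le C\sigma^2D18^DR^2 .$$
Since $\mathbb P_S[\omega w\psi]$ has mean zero, (16) and (7) now give
$$\operatorname{Var}E(X\mid\delta_1,\dots,\delta_D)\le C\sigma^2\big(R\log N+D18^DR^2\big). \tag{18}$$

Both $1/\pi$ and $N\sigma^2$ are at most $\log^3N$. By (4), the sum of (17) and (18) is at most $N^{-1-\kappa/3}$, which proves (12).

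Finally, $\operatorname{Var}(v^\top A\mathbb P_S[\omega w\psi])\le C/(N\pi)=o(\sigma^2)$. Together with (12), this gives $\operatorname{Cov}\delta\preceq\sigma^2I$. ∎

### 4.3 Conclusion

The leaves satisfy the hypotheses of Lemma 4 with $b=r$. Since $R^{s+1}=o(r)$, the hypotheses persist up the tree. After $k_0$ levels, the children of the root have bias at most $r/N+CR^{s+1}$. One more application, with $D=L$, gives
$$\|E[\delta_{\rm root}\mid\mathcal F]-\Delta\|\le N^{-\kappa/3}(r/N+CR^{s+1})+C(R/L)^{s+1}=o(N^{-1/2}).$$
Here we used (4) and $N^{-\kappa/3}L^{s+1}\to0$. By (12) and Chebyshev's inequality,
$$\sqrt N\,v^\top(\hat\theta-\theta_0)=\sqrt N\,v^\top A\,\mathbb P_{\rm root}[\omega w\psi]+o_P(1). \tag{19}$$

On $\mathcal G$, Hölder's inequality with (6) and (C2) gives
$$\bar E\big(\pi_{\rm root}^{-1}\,\omega\,v^\top Aw-\omega^\circ v^\top J_0^{-1}w\big)^2=o(1). \tag{20}$$
Given $\mathcal F$, the difference between the leading term of (19) and $N^{-1/2}\sum_{i\in\rm root}v^\top\zeta_i$ is a sum of independent centred terms. Its conditional variance is at most the left side of (20). The sum $N^{-1/2}\sum_{i\notin\rm root}v^\top\zeta_i$ has mean zero and variance $O(\eta)$. This proves part 1.

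By Jensen's inequality and (C2), $N^{-1}\sum_iE\|B\zeta_i\|^3\le C$. Lyapunov's theorem and (C5) give the normal limit. The same moment bound gives the weak law
$$N^{-1}\sum_iB\zeta_i\zeta_i^\top B^\top-\Sigma\to_P0 .$$
By (C1) and (9), $\bar E[\omega|g(0)-\psi|]=o(1)$ on $\mathcal G$. The argument for (20) therefore also shows that
$$N^{-1}\sum_{i\in\rm root}\|B(\hat\zeta_i-\zeta_i)\|^2=o_P(1).$$
Moreover, $N^{-1}\sum_{i\notin\rm root}\|B\zeta_i\|^2=O_P(\eta)$. The Cauchy–Schwarz inequality now yields $\hat\Sigma-\Sigma\to_P0$, which proves part 2.

Part 3 follows from part 2 and Slutsky's lemma, because the eigenvalues of $\Sigma$ are bounded above and away from zero. ∎

## 5. Proof of Theorem 2 and Corollary 3

We perturb a normal error density by a fast oscillation that moves its $\tau$-quantile. The nuisance coefficients cannot be estimated accurately enough to resolve the oscillation.

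Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $c_\tau=\Phi^{-1}(\tau)$. Set $k=\lfloor\Lambda_Np_N^*/2\rfloor$. Then $k\le p-2$, $k=o(N)$ and $k/\sqrt N\to\infty$.

Choose $h>0$ with $h^2\sim\Lambda_NN^{-2\kappa}/30$ and $c_\tau/h$ a period of the cosine (or zero). This is possible because $\Lambda_NN^{-2\kappa}\to0$. Put $\varepsilon=b_N/(h\sqrt N)$. For small enough $c_0$, and because $2\kappa\le1/2$,
$$h^2\le\frac k{10N\log N},\qquad\varepsilon\le h^s,\qquad\sqrt N\varepsilon^2\le\frac{31b_N^2}{\Lambda_N}\le\frac12 . \tag{21}$$

### Step 1: the models

Let $x\sim\mathcal N(0,I_{p-2})$. Independently of $x$, let $(U,z)\in\mathbb R\times\{\pm1\}$ have density
$$\tfrac12\varphi(U)\{1+\varepsilon z\sin(U/h)\}.$$
Marginally, $U$ is standard normal and $z$ is uniform. For $\gamma\in\mathbb R^k$, padded with zeros, let
$$y^*=2-c_\tau+x^\top\gamma+U,\qquad y=\max(0,y^*).$$
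Let $P_{\gamma,\varepsilon}$ be the law of $N$ independent copies of $(x,z,y^*)$.

Two integrations by parts give, uniformly in $t$,
$$P(U\le t\mid z)=\Phi(t)-\varepsilon zh\,\varphi(t)\cos(t/h)+O(\varepsilon h^2).$$
The conditional $\tau$-quantile $\mu_z$ therefore satisfies $\mu_z-c_\tau=O(\varepsilon h)$. By the choice of $h$, $\cos(\mu_z/h)\to1$. Substituting back gives
$$\mu_z=c_\tau+z\varepsilon h(1+o(1)).$$
So (1) holds with $u=U-\mu_z$, intercept $2+o(1)$, and
$$\beta_0=(\mu_1-\mu_{-1})/2\sim\varepsilon h=b_N/\sqrt N .$$
Under $P_{\gamma,0}$ we have $\beta_0=0$.

Both models are admissible whenever $\|\gamma\|^2\le2k/N$:

- (C1) holds because $\varepsilon\le h^s\to0$.
- (C4) with $K=3$ and the third moment bound follow from Gaussian integration.
- We have $Eww^\top=I$ and $w^\top\theta_0\to_P2$. This gives the rest of (C2), and (C3).
- Since $f(0)\to\varphi(c_\tau)$, we get $\Sigma\to\sigma_\tau^2=\tau(1-\tau)/\varphi(c_\tau)^2$. This gives (C5).

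### Step 2: the second moment

Give $\gamma$ the prior $\mathcal N(0,I_k/N)$, and let $\bar P_\varepsilon$ and $\bar P_0$ be the resulting mixtures. Let $X$ be the $N\times k$ matrix of the first $k$ coordinates of $x$. The other coordinates are independent of everything else and can be ignored. Put $Y=X\gamma+\mathbf U$, where $\mathbf U$ is the vector of errors.

The law of $(X,\gamma,Y)$ is the same Gaussian linear model under both mixtures. In particular, the posterior of $\gamma$ given $(X,Y)$ is normal with covariance $(X^\top X+NI)^{-1}$. Under $\bar P_0$ the signs $z_i$ are uniform and independent of $(X,Y)$. The likelihood ratio is therefore
$$\mathcal L=\int\prod_i\big\{1+\varepsilon z_i\sin\big((Y-X\gamma)_i/h\big)\big\}\,P(d\gamma\mid X,Y).$$

Let $\gamma^{(1)},\gamma^{(2)}$ be conditionally independent posterior draws, and put $U^{(a)}=Y-X\gamma^{(a)}$. Averaging over the signs gives
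$$\bar E_0\mathcal L^2=E\prod_i\big\{1+\varepsilon^2\sin(U_i^{(1)}/h)\sin(U_i^{(2)}/h)\big\}\le E\exp(\sqrt N\varepsilon^2G), \tag{22}$$
where $\bar E_0$ is expectation under $\bar P_0$, and
$$G=\tfrac12(G^--G^+),\qquad G^\pm=N^{-1/2}\sum_i\cos(U_i^\pm/h),\qquad U^\pm=U^{(1)}\pm U^{(2)}.$$

### Step 3: $EG=o(1)$ and $Ee^{|G|}\le C$

For any orthogonal $N\times N$ matrix $O$, the pair $(OX,OY)$ has the same law as $(X,Y)$ and gives the same posterior. Hence $U^+$ and $U^-$ are each spherically symmetric.

We first show that
$$P(\|U^\pm\|^2<k/5)\le Ce^{-ck}. \tag{23}$$
The smallest singular value of $X$ is below $\sqrt N-\sqrt k-t$ with probability at most $e^{-t^2/2}$ [19, Theorem II.13]. So $X^\top X\succeq(N/4)I$ except with probability $e^{-cN}$.

Given $(X,Y)$, the vector $U^-$ is centred normal with covariance $2X(X^\top X+NI)^{-1}X^\top$. On the event above, its $k$ nonzero eigenvalues lie in $[2/5,2]$. The usual χ² tail bounds give $k/5\le\|U^-\|^2\le4k$ except with probability $Ce^{-ck}$.

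Also, $U^{(1)}\sim\mathcal N(0,I_N)$ and $U^+=2U^{(1)}-U^-$. Hence $\|U^+\|\ge\sqrt N-2\sqrt k\ge\sqrt k$ except with probability $Ce^{-ck}$. This proves (23).

Let $\Theta$ be uniform on the sphere of radius $\sqrt N$ in $\mathbb R^N$. We use two facts.

- The law of $\Theta_1$ is within $C/N$ of $\mathcal N(0,1)$ in total variation [20].
- Any $m\le\lceil N/2\rceil$ coordinates of $\Theta$ have joint density at most $C$ times the standard normal density. Indeed, if $\mathfrak c_j$ is the $\chi_j^2$ density, the ratio at $t\in\mathbb R^m$ is $\mathfrak c_{N-m}(N-\|t\|^2)/\mathfrak c_N(N)$. Stirling's formula gives $\sup\mathfrak c_{N-m}\le CN^{-1/2}$ and $\mathfrak c_N(N)\ge cN^{-1/2}$.

Fix either sign, and condition on $\|U^\pm\|^2=N\varrho^2\ge k/5$. Then $U^\pm$ is distributed as $\varrho\Theta$. For a standard normal $\xi$, (21) gives
$$0\le E\cos(\varrho\xi/h)=e^{-\varrho^2/(2h^2)}\le1/N .$$
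By the first fact, the conditional mean of $G^\pm$ is $O(N^{-1/2})$.

For the exponential moments, split the sum defining $G^\pm$ into two halves and apply the Cauchy–Schwarz inequality. By the second fact, each half may be replaced by independent standard normals $\xi_i$ at the cost of a constant. For $a\in\{-2,2\}$, Hoeffding's lemma gives
$$E\exp\Big(aN^{-1/2}\sum_{i\le m}\cos(\varrho\xi_i/h)\Big)\le\exp\big(2N^{-1/2}+2m/N\big)\le C.$$
So the conditional mean of $e^{|G^\pm|}$ is at most $C$.

On the exceptional event in (23), use $|G^\pm|\le\sqrt N$. That event contributes at most $Ce^{\sqrt N-ck}=o(1)$ to either expectation. Since $e^{|G|}\le\frac12(e^{|G^-|}+e^{|G^+|})$, both claims follow.

### Step 4: conclusion

For $0\le t\le1/2$ we have $e^{tG}\le1+tG+Ct^2e^{|G|}$. By (21), (22) and Step 3,
$$\bar E_0\mathcal L^2\le1+CN\varepsilon^4+o(1).$$
Hence
$$\mathrm{TV}(\bar P_\varepsilon,\bar P_0)\le\tfrac12(\bar E_0\mathcal L^2-1)^{1/2}\le Cb_N^2/\Lambda_N+o(1).$$
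The prior average of $E_{\gamma,\varepsilon}\Psi_N-E_{\gamma,0}\Psi_N$ obeys the same bound. The prior gives probability $1-o(1)$ to $\{\|\gamma\|^2\le2k/N\}$. So some $\gamma_N$ in that set satisfies (2) with $P_N^1=P_{\gamma_N,\varepsilon}$ and $P_N^0=P_{\gamma_N,0}$. This proves Theorem 2. ∎

### Proof of Corollary 3

(a) Sufficiency is Theorem 1. For necessity, suppose $p/p_N^*\ge a>0$ along a subsequence, and that such an estimator exists. Apply Theorem 2 along that subsequence with a small constant $b_N=b$ and $\Psi_N=1\{\hat\beta>0\}$. For the other values of $N$, use the model $P_{0,0}$. Taking limits in (2) gives
$$\Phi(b/\sigma_\tau)-\tfrac12\le Cb^2/a ,$$
which is false for small $b$.

(b) Take $b_N=\Lambda_N^{1/4}\to\infty$. The right side of (2) then tends to zero, which proves the claim about tests. If $\hat\beta$ were $\sqrt N$-consistent along all admissible sequences, the test $1\{\sqrt N\hat\beta>b_N/2\}$ would make the left side of (2) tend to one. This is a contradiction. ∎
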